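# A short proof of Grassi's theorem on the base of a minimal elliptic threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grassi proved that the parameter surface of a minimal elliptic threefold without multiple fibres has only cyclic quotient singularities of order at most 6. We deduce this from one inequality for the character by which the local group acts on the Hodge bundle, applied to an element and to its inverse. The tables of fibre types then follow from a convexity relation.

## 1. Introduction

### Setting

We work over $\mathbb C$. Let $\pi:X\to S$ be an elliptic fibration of smooth projective varieties, where $X$ is a non-uniruled threefold and the discriminant has simple normal crossings. Assume there are no multiple fibres outside a finite subset of $S$. No section is assumed. We use three standard facts, all of which are also background in Grassi's paper [G2].

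**(a) The Hodge bundle** [Ka, Theorem 20]. The sheaf $\pi_*\omega_{X/S}=\mathcal O_S(L_S)$ is invertible, and the $j$-invariant is a morphism $J:S\to\mathbb P^1$. Moreover $12L_S\sim12\Delta_S$, where
$$\Delta_S=\sum_D\delta(D)\,D+\tfrac1{12}J^*(\text{a general point}).$$
The coefficient $\delta(D)$ depends on the Kodaira type over the curve $D$:

| type | $I_m$ | $II$ | $III$ | $IV$ | $I_m^*$ | $IV^*$ | $III^*$ | $II^*$ |
|---|---|---|---|---|---|---|---|---|
| $12\delta$ | 0 | 2 | 3 | 4 | 6 | 8 | 9 | 10 |

**(b) The definition of $\bar S$** [G1]. The parameter surface $\bar S$ is obtained from $S$ by contracting $(K+\Delta)$-negative extremal curves until $K+\Delta$ is nef. It is log terminal. Write $\phi:S\to\bar S$ for the contraction and $\bar\Delta=\phi_*\Delta_S$. Since each step is $(K+\Delta)$-negative,
$$K_S+\Delta_S=\phi^*(K_{\bar S}+\bar\Delta)+\sum c_\Gamma\Gamma,\qquad c_\Gamma>0\ \text{ for every contracted curve }\Gamma. \tag{1}$$

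**(c) Log terminal points** [KM, §4.1 and Proposition 4.18]. A log terminal surface germ is analytically $\mathbb C^2/G$, where $G\subset GL_2(\mathbb C)$ is finite and acts freely outside the origin. The exceptional divisor of its minimal resolution has simple normal crossings.

### The theorem

Theorems 1 and 2 together give [G2, Theorem 4.5]. References to [G2] are to the arXiv version.

**Theorem 1.** *Every singular point of $\bar S$ is a cyclic quotient singularity of order $n\le6$. Equivalently, its exceptional graph is a Hirzebruch–Jung string of type $\langle n,q\rangle$ with $n\le 6$.*

Let $E_1,\dots,E_r$ be such a string on the minimal resolution, with $E_i^2=-b_i$. Let $R$ be the strict transform of $\bar\Delta$, and put
$$e_i=12\bigl(1-\delta(E_i)\bigr),\qquad \rho_i=12\,R\cdot E_i .$$
Thus $\rho_i/12$ is the sum of the coefficients of the non-exceptional curves meeting $E_i$, counted with intersection multiplicity. These curves are the empty circles in Grassi's tables.

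**Theorem 2.** *Up to reversal, the string is one of the following.*

| $(e_i)$ | fibre types | $(b_i)$ | $\langle n,q\rangle$ | $(\rho_i)$ |
|---|---|---|---|---|
| 2 | $II^*$ | $2\le b\le6$ | $\langle b,1\rangle$ | $12-2b$ |
| 3 | $III^*$ | $2\le b\le4$ | $\langle b,1\rangle$ | $12-3b$ |
| 4 | $IV^*$ | $2\le b\le3$ | $\langle b,1\rangle$ | $12-4b$ |
| 6 | $I_m^*$ | 2 | $\langle2,1\rangle$ | 0 |
| 2,4 | $II^*,IV^*$ | 2,2 | $\langle3,2\rangle$ | 0,6 |
| 2,4 | $II^*,IV^*$ | 2,3 | $\langle5,3\rangle$ | 0,2 |
| 2,6 (†) | $II^*,I_m^*$ | 2,2 | $\langle3,2\rangle$ | 2,2 |
| 2,6 | $II^*,I_0^*$ | 3,2 | $\langle5,2\rangle$ | 0,2 |
| 3,6 | $III^*,I_0^*$ | 2,2 | $\langle3,2\rangle$ | 0,3 |
| 4,8 | $IV^*,IV$ | 2,2 | $\langle3,2\rangle$ | 0,0 |
| 2,4,6 | $II^*,IV^*,I_0^*$ | 2,2,2 | $\langle4,3\rangle$ | 0,0,4 |
| 2,4,8 | $II^*,IV^*,IV$ | 2,2,2 | $\langle4,3\rangle$ | 0,2,0 |
| 3,6,9 | $III^*,I_0^*,III$ | 2,2,2 | $\langle4,3\rangle$ | 0,0,0 |
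| 2,4,6,8 | $II^*,IV^*,I_0^*,IV$ | 2,2,2,2 | $\langle5,4\rangle$ | 0,0,0,2 |
| 2,4,6,9 (‡) | $II^*,IV^*,I_0^*,III$ | 2,2,2,2 | $\langle5,4\rangle$ | 0,0,1,0 |
| 2,4,6,8,10 | $II^*,IV^*,I_0^*,IV,II$ | 2,2,2,2,2 | $\langle6,5\rangle$ | 0,0,0,0,0 |

The dual graphs are exactly those of [G2, Tables 2–4]. The fibre labels there need two amendments: the labelled string (‡) is missing, and (†) is drawn only with $m=0$. Section 4 shows that both amendments are necessary.

### Previous work and what is new

The only proof of the general statement that I know is Grassi's [G2, §§1, 2, 4, 5]. It splits $\phi$ into three stages and follows the contractions by continued-fraction recursions. It then reorders the contractions and checks cases, some of which are left to the reader. The bound $n\le6$ is read off from the resulting list.

For minimal models with trivial canonical class, Gross [Gr, proof of Theorem 0.2] gave a direct comparison of coefficients. It uses that $K_{\bar S}+\phi_*L_S$ is then Cartier, which fails in general.

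The new step here is to show directly that **the character of the Hodge bundle is faithful on the local group**. One lemma gives both this and the bound 6. The proof of Theorem 1 has no induction on contractions and no case analysis. It uses no classification of quotient or terminal singularities. The table is derived afterwards, in Section 3.

The importance of the integrality of $L_S$ is Grassi's observation. The monomial substitution in our lemma comes from the Reid–Tai criterion (see [Re, §4]), where comparing an element with its inverse is also a familiar device.

## 2. Proof of Theorem 1

Let $\mu:Y\to\bar S$ be the minimal resolution, through which $\phi$ factors. Let $\Delta$ and $L$ be the push-forwards of $\Delta_S$ and $L_S$ to $Y$, and put $\bar L=\mu_*L$. We work over a singular germ $(\bar S,p)=\mathbb C^2/G$. Put $n=|G|$ and $\zeta=e^{2\pi i/n}$.

**Two divisors.** Let $Z=\sum E_i$ be the reduced exceptional divisor, and define
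$$A=K_Y+Z-\mu^*K_{\bar S}=\sum a_iE_i,\qquad W=Z-\Delta+\mu^*\bar\Delta=\sum w_iE_i .$$
We have $\delta(E_i)\le 5/6$ and $\mu^*\bar\Delta\ge0$, so $w_i\ge1/6$. Pushing (1) forward to $Y$ gives $a_i-w_i>0$. Thus
$$\tfrac16\le w_i<a_i . \tag{2}$$
Since $12(\Delta-L)$ is principal, $\Delta-L=\mu^*(\bar\Delta-\bar L)$. Hence
$$W-\mu^*\bar L=Z-L\quad\text{is an integral divisor.} \tag{3}$$

**A character.** Let $f$ be a meromorphic germ on $(\mathbb C^2,0)$ whose divisor is the pull-back of $\bar L$. This divisor is $G$-invariant, so $(f\circ g)/f$ is a holomorphic unit for each $g\in G$. Let $\lambda(g)$ be its value at $0$. Since $G$ fixes $0$, the map $\lambda:G\to\mathbb C^*$ is a homomorphism.

**Lemma.** *Let $g\in G$ have eigenvalues $\zeta^\alpha,\zeta^\beta$, where $\alpha,\beta$ are positive integers. Then $\lambda(g)=\zeta^k$ for an integer $k$ with*
$$n/6\le k<\alpha+\beta .$$

*Proof.* Choose linear coordinates $x,y$ diagonalizing $g$, and substitute
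$$x=t^\alpha,\qquad y=ut^\beta .$$
Replacing $t$ by $\zeta t$ amounts to applying $g$. So $G$-invariant polynomials become polynomials in $s=t^n$ and $u$. We obtain a dominant map from the $(s,u)$-plane to $\mathbb C^2/G$, under which the preimage of $p$ is $\{s=0\}$.

Its lift $h$ to $Y$ is a meromorphic map from a smooth surface. It is therefore holomorphic near a general point of $\{s=0\}$, and we work near such a point. For a $\mathbb Q$-divisor $D$ on $Y$, let $v(D)$ be the coefficient of $\{s=0\}$ in $h^*D$. The $v(E_i)$ are nonnegative integers, not all zero, so (2) gives
$$\tfrac16\le v(W)<v(A).$$
Put $k=n\,v(W)$. It remains to prove two claims.

*Claim 1: $k$ is an integer and $\lambda(g)=\zeta^k$.* Let $\ell$ be the order of $f(t^\alpha,ut^\beta)$ along $t=0$. Replacing $t$ by $\zeta t$ in the leading term gives $\lambda(g)=\zeta^\ell$.

The product $\prod_{g'\in G}f\circ g'$ descends to a function on $\bar S$ with divisor $n\bar L$. It equals $f^n$ times a unit, so it has order $n\ell$ in $t$, that is, order $\ell$ in $s$. Thus $\ell=n\,v(\mu^*\bar L)$. By (3), $k-\ell\in n\mathbb Z$.

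*Claim 2: $n\,v(A)\le\alpha+\beta$.* The form $\omega=(dx\wedge dy)^{\otimes n}$ is $G$-invariant. It descends to a generator of $\mathcal O(nK_{\bar S})$, so its divisor on $Y$ is $n(A-Z)$.

Choose local coordinates on $Y$ in which $Z$ is $z_1=0$ or $z_1z_2=0$. Correspondingly, let $\eta$ be $\frac{dz_1}{z_1}\wedge dz_2$ or $\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}$. Then $\omega=\psi\,\eta^{\otimes n}$ with $\operatorname{div}\psi=nA$.

Each logarithmic factor of $\eta$ pulls back to a constant multiple of $ds/s$ plus a holomorphic form. So $h^*\eta$ is a holomorphic multiple of $\frac{ds}s\wedge du$. On the other hand, direct substitution gives
$$h^*\omega=(\alpha/n)^n\,s^{\alpha+\beta}\Bigl(\frac{ds}s\wedge du\Bigr)^{\otimes n}.$$
Comparing orders in $s$ proves the claim. ∎

**End of the proof.** Let $g\ne1$. It has no eigenvalue $1$, so we may take $0<\alpha,\beta<n$. Apply the lemma to $g$, and to $g^{-1}$ with exponents $n-\alpha,\ n-\beta$. We obtain positive integers $k,k'$ with
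$$k+k'<2n,\qquad \zeta^{k+k'}=\lambda(g)\lambda(g^{-1})=1 .$$
Hence $k+k'=n$, and so $n/6\le k<n$. In particular $\lambda(g)\neq1$.

Thus $\lambda$ is injective, and it identifies $G$ with the cyclic group of $n$-th roots of unity. For the element with $\lambda(g)=\zeta$ we must have $k=1$. Therefore $n\le6$. ∎

## 3. Proof of Theorem 2

Let $g$ be the generator with $\lambda(g)=\zeta$. Write $g=\operatorname{diag}(\zeta^\alpha,\zeta^\beta)$ in coordinates $x,y$, where $0<\alpha\le\beta<n$ and both exponents are prime to $n$.

Put $\xi_i=\frac1n\operatorname{ord}_{E_i}(x^n)$. We use the standard description of the Hirzebruch–Jung resolution [Fu, §2.6]. With $\xi_0=0$, $\xi_{r+1}=1$ and the string suitably oriented,
$$0<\xi_1<\dots<\xi_r<1,\qquad b_i\xi_i=\xi_{i-1}+\xi_{i+1}. \tag{4}$$

Let $d_i\geq0$ be the coefficient of $E_i$ in $\mu^*\bar\Delta$, and put $d_0=d_{r+1}=0$. The definition of $W$ and the equality $\mu^*\bar\Delta\cdot E_i=0$ give
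$$d_i=w_i-\frac{e_i}{12},\qquad b_id_i-d_{i-1}-d_{i+1}=\frac{\rho_i}{12}\ge0 . \tag{5}$$
By (a), each $e_i$ lies in $\{2,3,4,6,8,9,10,12\}$.

**Step 1: $w_i=\xi_i$.** Choose $j$ with $j\alpha\equiv1\pmod n$, so that $x^j$ has character $\lambda$. The $G$-average of $f/x^j$ is invariant and equals $f/x^j$ times a unit. Its order along $E_i$ is an integer, so (3) gives $w_i\equiv j\xi_i\pmod{\mathbb Z}$. Also $0<w_i<a_i\le1$, because the resolution is minimal. So $w_i$ is the fractional part of $j\xi_i$, and it suffices to show $\alpha=1$.

The lemma applied to $g^{-1}$ gives $n-1<2n-\alpha-\beta$, that is, $\alpha+\beta\le n$. Since $n\le6$, the only possibilities with $\alpha>1$ are the following two, both with $n=5$.

- **$(\alpha,\beta)=(2,2)$.** Then $g^3$ has eigenvalues $\zeta,\zeta$, while $\lambda(g^3)=\zeta^3$. This contradicts the lemma.
- **$(\alpha,\beta)=(2,3)$.** The string consists of four $(-2)$-curves, $\xi_i=i/5$, and we may take $j=3$. So $w_1=3/5$ and $w_2=1/5$. Since $d_1\ge0$, we have $e_1\le6$ and hence $d_1\ge1/10$. Since $e_2\ge2$, we have $d_2\le1/30$. This contradicts $2d_2\ge d_1$, which follows from (5).

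**Step 2: the list.** Put $e_0=0$ and $e_{r+1}=12$. Substituting $d_i=\xi_i-e_i/12$ in (5) and using (4), we get
$$\rho_i=e_{i-1}+e_{i+1}-b_ie_i\ \ge 0 . \tag{6}$$
As $b_i\ge2$, the sequence $0=e_0,e_1,\dots,e_{r+1}=12$ is convex and strictly increasing. In particular,
$$e_1\le6,\qquad 2e_i-e_{i-1}\le e_{i+1}\le\tfrac12(e_i+12)\quad(1\le i<r).$$
So $e_1\in\{2,3,4,6\}$, and the only ways to append a term to $(e_1,\dots,e_i)$ are
$$(2)\to4,6;\qquad(3)\to6;\qquad(4)\to8;\qquad(2,4)\to6,8;$$
$$(3,6)\to9;\qquad(2,4,6)\to8,9;\qquad(2,4,6,8)\to10 .$$
This is the first column of the table. The fibre types follow from (a). Relation (6) gives the allowed $b_i$ and the values $\rho_i$.

**Step 3: the labels $I_0^*$.** Wherever the table has $I_0^*$, the preceding curve $E_i$ has $\rho_i=0$ and type $II^*$, $III^*$ or $IV^*$. Since $\rho_i=0$, the curve $E_i$ misses the image in $Y$ of a general fibre of $J$. So $J$ is a morphism near $E_i$ and is constant on it. For these three types the constant is finite. Hence $E_{i+1}$ is not a pole of $J$, and its type $I_m^*$ has $m=0$. ∎

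**Remark.** If multiple fibres are allowed along curves $D_j$, with multiplicities $m_j$, then $\phi$ is defined using $\Delta_S+\sum(1-1/m_j)D_j$. Let $M$ be the push-forward to $Y$ of the added term. If no $E_i$ over $p$ is a component of $M$, then $\mu^*\mu_*M-M\ge0$ near $Z$, so (2) still holds. Both theorems therefore hold at every such point $p$, with the same proofs.

## 4. Every line of the table occurs

This section is not needed for the proofs above. It justifies the amendments (†) and (‡). It also supplies examples of types $\langle5,2\rangle$, $\langle5,3\rangle$ and $\langle5,4\rangle$, for which [G2] has none.

**Proposition.** *Every line of the table occurs, and (†) also occurs with $m=1$.*

*Proof.* Fix a line. Let $T$ be a projective toric surface whose only singular point $p$ has type $\langle n,q\rangle$. Let $\mu:Y\to T$ be its minimal resolution, and let $E_0$ be the invariant curve preceding $E_1$. For a sufficiently ample Cartier divisor $H$ on $T$, put
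$$L=-K_Y-E_0+\mu^*H .$$
Then $K_Y+L$ has a nonzero section. It equals the pull-back of an ample $\mathbb Q$-divisor plus a positive combination of all the $E_i$. Also $L\cdot E_1=1-b_1$, and $L\cdot E_i=2-b_i$ for $i>1$.

Suppose that $N>0$ and that the integral divisor $NL-\sum k_iE_i$ has nonnegative degree on every $E_i$. For $H$ sufficiently ample it is nef, hence base point free because $Y$ is toric. Write $s_N(k_1,\dots,k_r)$ for a general section of it, viewed as a section of $NL$. Its divisor is $\sum k_iE_i$ plus a smooth curve transverse to the string.

Put $\delta_i=1-e_i/12$, and consider the following Weierstrass equations over $Y$.

| case | equation | degrees on the $E_i$ |
|---|---|---|
| all $e_i$ even | $y^2=x^3+s_6(6\delta_1,\dots,6\delta_r)$ | $\rho_i/2$ |
| all $e_i$ divisible by 3 | $y^2=x^3+s_4(4\delta_1,\dots,4\delta_r)\,x$ | $\rho_i/3$ |
| (‡) | $y^2=x^3+s_4(4,3,2,1)\,x+s_6(5,4,3,2)$ | $(1,0,0,0)$, $(0,0,0,1)$ |
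| (†), $m=1$ | $y^2=x^3+s_2(2,1)\,x^2+s_6(5,4)$ | $(1,0)$, $(0,3)$ |

These cases cover all lines. The equations are minimal along every curve, and Tate's algorithm [Ta] gives the required fibre types. For instance, the last discriminant is a constant times $s_6(4s_2^3+27s_6)$. It has orders 10 and 7 on $E_1$ and $E_2$, where the types are $II^*$ and $I_1^*$.

Let $\sigma:S\to Y$ be a log resolution of the discriminant. Let $X$ be a resolution of the minimal Weierstrass model over $S$, chosen to be an isomorphism over its smooth locus. There is a rational section, so there are no multiple fibres in codimension one.

Passing to the minimal equation gives $L_S=\sigma^*L-B$, with $B$ integral and $\sigma$-exceptional. If $s_N$ is the last coefficient of the equation, then $NB\le\sigma^*\operatorname{div}s_N$. The pair $(Y,\frac1N\operatorname{div}s_N)$ has simple normal crossings and coefficients less than 1, so it is klt. Therefore the integral divisor $K_{S/Y}-B$ has coefficients greater than $-1$, and is effective.

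Consequently
$$K_S+L_S=\sigma^*(K_Y+L)+(K_{S/Y}-B)$$
has a nonzero section, so $X$ is not uniruled. This divisor is the pull-back of an ample $\mathbb Q$-divisor on $T$, plus an effective exceptional divisor containing every curve over $p$. That is its Zariski decomposition, and $\phi$ contracts exactly the support of the negative part. So $\bar S\to T$ is an isomorphism near $p$. ∎

## References

[Fu] W. Fulton, *Introduction to Toric Varieties*, Ann. of Math. Studies 131, Princeton University Press, 1993.

[G1] A. Grassi, On minimal models of elliptic threefolds, *Math. Ann.* 290 (1991), 287–301.

[G2] A. Grassi, The singularities of the parameter surface of a minimal elliptic threefold, *Internat. J. Math.* 4 (1993), 203–230; arXiv:alg-geom/9202025.

[Gr] M. Gross, A finiteness theorem for elliptic Calabi–Yau threefolds, *Duke Math. J.* 74 (1994), 271–299; arXiv:alg-geom/9305002.

[Ka] Y. Kawamata, Kodaira dimension of certain algebraic fiber spaces, *J. Fac. Sci. Univ. Tokyo Sect. IA* 30 (1983), 1–24.

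[KM] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[Re] M. Reid, Young person's guide to canonical singularities, *Proc. Sympos. Pure Math.* 46, Part 1 (1987), 345–414.

[Ta] J. Tate, Algorithm for determining the type of a singular fiber in an elliptic pencil, in *Modular Functions of One Variable IV*, Lecture Notes in Math. 476, Springer, 1975, 33–52.
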